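# Irregular Hodge filtrations and wild nearby cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the irregular Hodge filtration of the nearby cycles, the vanishing cycles and the two localizations of an irregular mixed Hodge module along an arbitrary holomorphic function, with no regularity assumption. Saito's formulas remain valid once the intersections of the Hodge and $V$-filtrations are replaced by a smaller canonical bi-filtration, which we describe by Bernstein polynomials. We show that all these filtrations are determined by the filtered $\mathcal D$-module, and that the filtration of a localization or of a minimal extension is determined by its generic part. Strict specializability holds exactly for Fuchsian modules.

## Introduction

Throughout, $X$ is a complex manifold. Sabbah [Sa18] has enlarged the category of mixed Hodge modules to a category $\mathrm{IrrMHM}(X)$. An object $T$ has an underlying holonomic $\mathcal D_X$-module $M$, possibly irregular, with a good filtration $F_\bullet=F^{\rm irr}_\bullet$ indexed by $\mathbb R$. By his main theorems [Sa18, Th. 0.2, 0.3], morphisms are strict and the filtration is compatible with smooth pullback and projective pushforward. Mochizuki [Mo21] added duality, external product and non-characteristic pullback, and proved that localizations, nearby cycles and vanishing cycles again carry irregular Hodge filtrations.

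The problem of computing these last filtrations is raised in [Sa18, Introduction, Rem. 0.6(3) and end of §2.4]. There are two cases.

1. In the tame case, Sabbah expected Saito's formulas to hold. Mochizuki proves this under a regularity assumption. Special cases are in [SY15] and [TSa22].
2. In the wild case, [Sa18] proposes no statement, and I know of none in the literature.

This paper treats the general case.

### The main theorems

Let $f:X\to\mathbb C$ be holomorphic. We regard the graph pushforward $M_f=\bigoplus_jM\partial_t^j\delta$ as a sheaf on $X$, with $F_\beta M_f=\bigoplus_jF_{\beta-j}M\,\partial_t^j\delta$. Set $s=-\partial_tt$, so that $M_f(*t)=M(*f)[s]f^s$. The Kashiwara–Malgrange filtration $V_\bullet$ is indexed so that $s-a$ is nilpotent on $\mathrm{gr}^V_a$. The nearby cycles are the $\mathrm{gr}_a^VM_f$ with $a<0$, and the unipotent vanishing cycles are $\phi M=\mathrm{gr}^V_0M_f$.

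The object $T$ also has an underlying $\mathcal O_X[z]$-module $\mathbf M$, with $M=\mathbf M/(z-1)\mathbf M$. Each germ $m$ of $\mathbf M_f(*t)$ has a Bernstein polynomial $b_m$ along $z=\infty$, with coefficients in $\mathbb C(s)$. Its roots are affine functions $\gamma-\kappa s$ with $\gamma\in\mathbb R$ and $\kappa\in\mathbb Q_{\ge0}$ (Proposition 2.2). For $a,\beta\in\mathbb R$ we set
$$F_{a,\beta}M_f(*t)=\bigl\{m|_{z=1}\;:\;m\in V_a\mathbf M_f(*t),\ \ \gamma-\kappa a\le\beta\text{ for every root }\gamma-\kappa s\text{ of }b_m\bigr\}.$$
This increases with $a$ and with $\beta$. For $a\le0$, let $F_{a,\beta}M_f$ be the sheaf of sections of $V_aM_f\cap F_\beta M_f$ whose localization lies in $F_{a,\beta}M_f(*t)$.

**Theorem 0.1.** *For every $T$ in $\mathrm{IrrMHM}(X)$ and every $f$, the following holds.*

1. *(Specializability) On $M_f(*t)$ and on $M_f$, $F_{a,\bullet}$ is a good filtration of the $\mathcal D_X[s]$-module $V_a$, where $s$ has order one. On $M_f(*t)$ we have $tF_{a,\beta}=F_{a-1,\beta}$. Localization identifies $F_{0,\beta}M_f\cap V_{<0}$ with $F_{0,\beta}M_f(*t)\cap V_{<0}$, and $F_{a,\beta}M_f$ with $F_{a,\beta}M_f(*t)$ for $a<0$.*

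2. *(Nearby and vanishing cycles) For $a\le0$, $F^{\rm irr}_\beta\mathrm{gr}^V_aM_f$ is the image of $F_{a,\beta}M_f$.*

3. *(Localization) We have $F_\beta M_f=\sum_{j\ge0}\partial_t^jF_{0,\beta-j}M_f$. Moreover,*
$$F_\beta M[*f]_f=\sum_{j\ge0}\partial_t^jF_{0,\beta-j}M_f(*t),\qquad F_\beta M[!f]_f=\sum_{j\ge0}\partial_t^j\bigl(F_{0,\beta-j}M_f(*t)\cap V_{<0}\bigr).$$

4. *(Strictness and pushforward) The functor $T\mapsto F_{a,\beta}M_f(*t)$ is exact. If $\pi:X\to Y$ is projective and $f=h\circ\pi$, the filtered complex $\pi_\dagger(V_aM_f(*t),F_{a,\bullet})$ is strict, with $j$-th cohomology $(V_a(\pi^j_\dagger M)_h(*t),F_{a,\bullet})$.*

The bi-filtration is defined using $\mathbf M$, which contains more information than $(M,F)$. It nevertheless depends on $(M,F)$ only. In the next two statements, $u$ is not assumed to come from a morphism of $\mathrm{IrrMHM}(X)$.

**Theorem 0.2.** *Let $M_1,M_2$ underlie objects of $\mathrm{IrrMHM}(X)$. Let $Y\subset X$ be a closed analytic subset such that $M_2$ has no nonzero local section supported in $Y$. If a $\mathcal D_X$-linear map $u:M_1\to M_2$ is filtered on $X\smallsetminus Y$, then it is filtered on $X$.*

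**Corollary 0.3.** *Let $M_1,M_2$ underlie arbitrary objects of $\mathrm{IrrMHM}(X)$, and let $u:M_1\to M_2$ be $\mathcal D_X$-linear and filtered on $\{f\ne0\}$. Then $u$ respects $F_{a,\beta}M_f(*t)$. It induces filtered maps on both localizations, on the minimal extensions and on the nearby cycles. If $u$ is filtered on $X$, then so is $\phi u$.*

The last theorem shows that the bi-filtration is needed. Adapting the terminology of [LM88], we call $M$ *Fuchsian along $f$* if each germ $m$ of $M(*f)$ satisfies an equation
$$(s^d+fP_1+P_2)\,mf^s=0,$$
with $P_1,P_2\in\mathcal D_X[s]$ of orders $\le d$ and $\le d-1$ respectively.

**Theorem 0.4.**

1. *For any $\alpha\in\mathbb R$, the Rees module $R_{F_{\alpha+\bullet}}M$ is strictly specializable along $f$ if and only if $M$ is Fuchsian along $f$. This is also equivalent to $F_{a,\beta}M_f=V_aM_f\cap F_\beta M_f$ for all $a\le0$ and all $\beta$.*

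2. *For each $a\in[-1,0]$ there is an object of rank two on $\mathbb C$ such that, for $f=\mathrm{id}$, the filtration $F_\bullet M_f$ does not induce $F^{\rm irr}_\bullet\mathrm{gr}_a^VM_f$. If $a\notin\mathbb Z$, one can arrange that no jump of the second filtration is congruent modulo $\mathbb Z$ to a jump of the first.*

**Remarks 0.5.**

1. (The Hodge case) For mixed Hodge modules, Theorem 0.1 reduces to Saito's theory [MSa88, MSa90]. In that setting Davis and Yang [DY25, Th. 1.1], building on Beilinson [Be87] and Davis–Vilonen [DV23, §3.3], express $F_pV_a$ as a limit of Hodge filtrations of twisted localizations. I borrow this limit as the starting point of Section 2. Their proof that it increases with $a$ uses Saito's formula for localization, which is not available here.

2. (Method) Monotonicity in $a$ comes instead from Sabbah's Bernstein relations for two functions [Sa87]. The resulting picture is modelled on his multi-filtrations and on the multivariate $V$-filtration of [DY26]. Theorem 0.2 follows from a Cohen–Macaulay argument on the diagonal of $X\times X$, and an induction on the support that uses Theorem 0.1.

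## 1. A review of irregular mixed Hodge modules

### 1.a. The category

The definition in [Sa18] was corrected in [Sa24], following [Mo21]. We use a formulation that covers both sources.

An object $T$ of $\mathrm{IrrMHM}(X)$ is an integrable mixed twistor $\mathcal D$-module on $X\times\mathbb C_\tau$, localized along $\tau=0$, with the following property. On $\tau\neq0$, its underlying module is the *rescaling* of its restriction $\mathcal M$ to $\tau=1$, that is, the pullback of $\mathcal M$ by $(z,\tau)\mapsto z/\tau$.

Morphisms are those of integrable mixed twistor $\mathcal D$-modules. They commute with $z\partial_z+\tau\partial_\tau$, so they are rescalings too, and the category is abelian.

Sabbah's objects give such objects by rescaling, and the modules $\mathcal M$ that occur are Mochizuki's rescalable modules. Since $F^{\rm irr}$ depends only on $\mathcal M$, our results hold in both settings.

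### 1.b. Known properties

We write $\eth=z\partial$, $\theta=z\partial_z$, $v=1/z$ and $\sigma=zs$. All questions are local, so we shrink $X$ without further mention. We use the following results; see [Mo15], [Mo21, §§1.3–1.4], [Sa18, Chap. 2] and [Sa24, §§2–3].

**(H1) The filtration.** Through its Malgrange extension, $\mathcal M$ is the analytification of a canonical $\mathbb C[z]$-flat coherent $\mathcal O_X[z]\langle\eth_x\rangle$-module $\mathbf M$ with an action of $z^2\partial_z$. Near $z=\infty$, $\mathbf M$ generates a holonomic $\mathcal D$-module $\mathfrak M$ on which $v$ is invertible.

The $V$-filtration along $\tau=0$ of the rescaled module $\mathbf M[\tau^{\pm1}]$ is graded, so it has the form $\bigoplus_j\tau^jG_{\beta+j}\mathbf M$. Strict specializability and regularity along $\tau=0$ amount to the following properties, which characterize $G$.

- $G_\bullet$ is an exhaustive filtration by coherent $\mathcal O_X$-modules, bounded below, with finitely many jumps modulo $\mathbb Z$. The operators $z,\eth_{x_i},z^2\partial_z$ send $G_\beta$ to $G_{\beta+1}$, and $G_{\beta+1}=G_\beta+zG_\beta+\sum_i\eth_{x_i}G_\beta$ for $\beta\gg0$.
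- The map $z:\mathrm{gr}^G_\beta\to\mathrm{gr}^G_{\beta+1}$ is injective, and $\theta-\beta$ is nilpotent on $\varinjlim_jv^j\mathrm{gr}^G_{\beta+j}$.

Hence $\bigcup_jv^jG_{\beta+j}$ generates the Kashiwara–Malgrange filtration $U_\beta\mathfrak M$ along $v=0$, and $G_\beta\mathbf M$ is the preimage of $U_\beta\mathfrak M$. The irregular Hodge filtration is the image $F_\beta M=G_\beta/(z-1)G_{\beta-1}$ of $G_\beta\mathbf M$ in $M$.

**(H2) Strictness.** The functors $T\mapsto G_\beta\mathbf M$ and $T\mapsto F_\beta M$ are exact.

**(H3) Specialization.** The module $\mathbf M_f=\bigoplus_j\mathbf M\eth_t^j\delta$ has a $V$-filtration, which restricts at $z=1$ to that of $M_f$. Each $\mathrm{gr}_a^V$ has no $z$-torsion, and $\sigma-az$ is nilpotent on it. The maps
$$t:V_a\to V_{a-1}\quad(a<0),\qquad \eth_t:\mathrm{gr}^V_a\to\mathrm{gr}^V_{a+1}\quad(a>-1)$$
are bijective. The first is also bijective for $a=0$ if $T=T[*f]$, and the second for $a=-1$ if $T=T[!f]$. For $a\le0$, $\mathrm{gr}^V_a\mathbf M_f$ underlies an object of $\mathrm{IrrMHM}(X)$, functorially in $T$.

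**(H4) Twisted localization.** Fix $a\in\mathbb R$ and set $\varepsilon=\sigma-az$. The module $\mathbf M(*f)[\sigma]f^s/(\varepsilon^k)$ is the twist of $\mathbf M(*f)$ by an admissible variation of mixed Hodge structure. Its extensions $[*f]$ and $[!f]$ underlie objects $T_{a,k}$ and $T^!_{a,k}$. There are natural morphisms $T^!_{a,k}\to T_{a,k}$ and
$$T^!_{0,1}=T[!f]\to T\to T[*f]=T_{0,1}.$$
There are exact sequences $0\to T_{a,l}(k)\xrightarrow{\varepsilon^k}T_{a,k+l}\to T_{a,k}\to0$, where $(k)$ is the Tate twist, and likewise for $T^!$. These constructions commute with projective pushforward [Mo15, §§11.2–11.3].

**(H5) Other functors.** Projective pushforward, external product and duality preserve the objects of $\mathrm{IrrMHM}$. Up to shifts depending only on dimensions, they act on the filtration as follows.

- The filtered pushforward is strict and induces $F^{\rm irr}$.
- $F_\beta(M_1\boxtimes M_2)=\sum_{\beta_1+\beta_2=\beta}F_{\beta_1}M_1\boxtimes F_{\beta_2}M_2$.
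- Let $L\to(M,F)$ be a filtered resolution by finite sums of copies of $\mathcal D_X$, with order filtrations shifted by real numbers. After side-changing, $\mathcal Hom_{\mathcal D}(L,\mathcal D_X)[\dim X]$ is filtered quasi-isomorphic to $(\mathbb DM,F^{\rm irr})$.

In particular, the graded module of each $\mathbb Z$-indexed filtration $F_{\alpha+\bullet}M$ is Cohen–Macaulay of dimension $\dim X$.

**(H6) Modifications.** Let $\pi:Z'\to X$ be projective, with $Z'$ smooth, and a closed embedding over $\{g\ne0\}$. If $T=T[*g]$ is supported on $\pi(Z')$, its module is that of $\pi^0_\dagger T'$ for an object $T'=T'[*(g\circ\pi)]$. This combines Mochizuki's pullback theorem for localized objects [Mo21, §1.3.3] with Kashiwara's equivalence.

### 1.c. Localization and the $V$-filtration

Set $\mathbf V_a=V_a\mathbf M_f(*t)$, so that $t\mathbf V_a=\mathbf V_{a-1}$ for all $a$ and $\mathbf V_{<0}=V_{<0}\mathbf M_f$. Let $\mathrm{ev}:\mathbf M_f\to\mathbf M$ take the coefficient of $\delta$. By (H3), $\eth_t:\mathbf M_f/V_{-1}\to\mathbf M_f/V_0$ is bijective, so we have an exact sequence
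$$0\to\mathbf V_{-1}\xrightarrow{\ \eth_t\ }V_0\mathbf M_f\xrightarrow{\ \mathrm{ev}\ }\mathbf M\to0.\tag{1}$$

**Lemma 1.1** (compare [DY25]). *We have $\mathbf M_{a,k}=\mathbf V_a/\varepsilon^k\mathbf V_a$ and $\mathbf M^!_{a,k}=\mathbf V_{<a}/\varepsilon^k\mathbf V_{<a}$, compatibly with the natural morphisms.*

*Proof.* For $(a,k)=(0,1)$, apply (1) and (H3) to $T[*f]$ and $T[!f]$.

In general, regard $\varepsilon$ as an independent variable. The localized graph pushforward of the twisted module is $\mathbf M_f(*t)\otimes\mathbb C[\varepsilon]/(\varepsilon^k)$, on which $-\eth_tt$ acts as $\sigma-az-\varepsilon$. By uniqueness, its filtration $V_b$ is $\mathbf V_{a+b}\otimes\mathbb C[\varepsilon]/(\varepsilon^k)$. Now apply the first case. ∎

## 2. Construction of the bi-filtration

### 2.a. A limit of irregular Hodge filtrations

Let $G_{a,\beta}\subset\mathbf V_a$ be the sheaf of sections whose class in $\mathbf M_{a,k}$ lies in $G_\beta\mathbf M_{a,k}$ for every $k$.

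**Lemma 2.1.** *For $k\gg0$, depending on $\beta$, the map $G_{a,\beta}\to G_\beta\mathbf M_{a,k}$ is bijective. For every $k$ there is an exact sequence*
$$0\to G_{a,\beta-k}\xrightarrow{\ \varepsilon^k\ }G_{a,\beta}\to G_\beta\mathbf M_{a,k}\to0.\tag{2}$$

*Proof.* By (H2) and (H4), the sequences
$$0\to G_{\beta-k}\mathbf M_{a,l}\xrightarrow{\ \varepsilon^k\ }G_\beta\mathbf M_{a,k+l}\to G_\beta\mathbf M_{a,k}\to0$$
are exact. So a lower bound for $G_\bullet\mathbf M_{a,1}$ is a lower bound for all $G_\bullet\mathbf M_{a,l}$, and the system $(G_\beta\mathbf M_{a,k})_k$ is stationary. It suffices to identify its limit with $G_{a,\beta}$.

On $\mathrm{gr}^V_b\mathbf M_f(*t)$, the operator $\varepsilon$ is $(b-a)z$ plus a nilpotent operator. It is thus injective for $b>a$, and $\mathbf M_{a,k}$ embeds in $\mathbf M_f(*t)/(\varepsilon^k)$. A section of the limit is therefore a series $m=\sum_jm_j\varepsilon^jf^s$ with $m_j\in\mathbf M(*f)$.

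On $\{f\ne0\}$, the characterization in (H1) gives
$$G_\beta\mathbf M_{a,k}=\bigoplus_{j<k}\varepsilon^jG_{\beta-j}\mathbf M\,f^s.\tag{3}$$
For $j\gg0$, the section $m_j$ thus vanishes on $\{f\neq0\}$, hence everywhere. So $m\in\mathbf M_f(*t)$, and $m\in\mathbf V_a+\varepsilon^k\mathbf M_f(*t)$ for all $k$.

Suppose that $m\in\mathbf V_b$ with $b>a$. By the injectivity above, $m\in\mathbf V_a+\varepsilon^k\mathbf V_b$ for all $k$. Its class in $\mathrm{gr}_b^V\mathbf M_f(*t)$ is then divisible by every power of $z$. This module underlies an object of $\mathrm{IrrMHM}(X)$, so the class is zero: by (H1), $z^kn\in G_\gamma$ implies $n\in G_{\gamma-k}$, which vanishes for $k\gg0$. Hence $m\in\mathbf V_a$. ∎

In particular $G_{a,\beta}$ is coherent. Since $\bigcap_k\varepsilon^k\mathbf V_a=0$ on stalks, its defining condition can be tested on germs. By (2) with $k=1$, the filtration $G_{a,\bullet}$ has finitely many jumps modulo $\mathbb Z$, and is finitely generated over $\mathcal O_X[z,\sigma]\langle\eth_x\rangle$.

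The stalks of $\bigoplus_j\mathrm{gr}_{\beta+j}G_{a,\bullet}$ are graded $\mathbb C[\varepsilon,z]$-modules, bounded below. By (2) and (H1), $(\varepsilon,z)$ is a regular sequence on them, so they are free. Therefore
$$Q_\beta:=\varinjlim_jv^j\mathrm{gr}_{\beta+j}G_{a,\bullet}\ \text{ has }\mathbb C[s]\text{-free stalks, and }\ Q_\beta/(s-a)^kQ_\beta=\mathrm{gr}^U_\beta\mathfrak M_{a,k}.\tag{4}$$

It remains to show that $G_{a,\bullet}$ exhausts $\mathbf V_a$, and to compare different values of $a$.

### 2.b. Bernstein polynomials along $z=\infty$

Fix $x\in X$ and let $\mathcal O$ be the local ring of $X\times\mathbb P^1$ at $(x,\infty)$. Set
$$\mathcal A=\mathcal O\langle\partial_x,\theta\rangle\otimes_{\mathbb C}\mathbb C(s),\qquad N=\mathfrak M(*f)_{(x,\infty)}\otimes_{\mathbb C}\mathbb C(s)f^s.$$
The ring $\mathcal A$ is noetherian, and $v\mathcal A=\mathcal Av$. For $m\in N$, the *Bernstein polynomial* $b_m\in\mathbb C(s)[\theta]$ is the monic polynomial of least degree such that $b_m(\theta)m\in v\mathcal Am$. For a germ of $\mathbf M_f(*t)$ at $x$, we take that of its image in $N$.

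We need the following theorem of Sabbah [Sa87]; see also [DY26] for arbitrary holonomic modules. A germ $n$ of a holonomic module satisfies a relation
$$B(s,s')\,nf^sv^{s'}\in\mathcal D[s,s']\,nf^{s+1}v^{s'+1},$$
where $B\neq0$ is a product of affine forms whose linear parts have coefficients in $\mathbb N$.

Reducing modulo the image of $\partial_v$ replaces $s'$ with $-\partial_vv=\theta-1$. Hence $b_{nf^s}$ exists, and its roots have the form
$$\ell(s)=\gamma-\kappa s,\qquad\gamma\in\mathbb C,\quad\kappa\in\mathbb Q_{\ge0}.\tag{5}$$

**Proposition 2.2.** *For every $m\in N$, the polynomial $b_m$ exists, and its roots have the form (5) with $\gamma$ real. A germ $m$ of $\mathbf V_a$ belongs to $G_{a,\beta}$ if and only if $\ell(a)\le\beta$ for every root $\ell$ of $b_m$.*

*Proof.* Let $U^a_\beta\subset N$ be the span of $\bigcup_jv^jG_{a,\beta+j}$ over $\mathcal O\otimes\mathbb C(s)$. It is a finitely generated $\mathcal A$-module, and $vU^a_\beta=U^a_{\beta-1}$. By flatness of $\mathcal O$ over $\mathcal O_{X,x}[v]$, we have $\mathrm{gr}_\beta U^a=Q_\beta\otimes_{\mathbb C[s]}\mathbb C(s)$.

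*Step 1: $U^a_\bullet$ is exhaustive.* Let $n\in G_\beta\mathbf M$. By (3) and coherence, $nf^{s+i}\in G_{a,\beta}$ for $i\gg0$. The union of the $U^a_\beta$ is an $\mathcal A[v^{-1}]$-module. By the ordinary Bernstein relation for $f$, it contains $nf^{s+i}$ for all $i\in\mathbb Z$. These elements generate $N$.

*Step 2: the eigenvalues of $\theta$ on $\mathrm{gr}_\beta U^a$.* Choose $\Lambda=\sum_i\mathcal An_if^s$, a finite sum, containing $U^a_\beta$. By Step 1, $\mathrm{gr}_\beta U^a$ is a subquotient of $\Lambda/v^j\Lambda$ for $j\gg0$. So $\theta$ has a minimal polynomial $b$ on $\mathrm{gr}_\beta U^a$, with roots of the form (5). By (4), $b$ kills $Q_\beta$.

Write $b=b_1b_2$, where $b_1$ collects the roots with $\ell(a)=\beta$. On $\mathrm{gr}^U_\beta\mathfrak M_{a,k}$, both $s-a$ and $\theta-\beta$ are nilpotent, so $b_2$ is invertible. Thus, by (4),
$$b_1Q_\beta\subset\bigcap_k(s-a)^kQ_\beta=0.$$
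Every root of $b$ therefore satisfies $\ell(a)=\beta$. In particular its $\gamma$ is real.

*Step 3: $m\in U^a_\beta$ if and only if all roots of $b_m$ satisfy $\ell(a)\le\beta$.* Let $m\in U^a_\beta$. The $\mathcal A$-module $U^a_\beta\cap\mathcal A[v^{-1}]m$ is finitely generated, so $U^a_{\beta-j}\cap\mathcal Am\subset v\mathcal Am$ for $j\gg0$. Hence $b_m$ exists and divides a product of minimal polynomials of $\theta$ on pieces $\mathrm{gr}_{\beta'}U^a$ with $\beta'\le\beta$. By Step 2 its roots are as required.

If $m\notin U^a_\beta$, it has a nonzero class in some $\mathrm{gr}_{\beta'}U^a$ with $\beta'>\beta$. This class is killed by $b_m(\theta)$, so $b_m$ has a root with $\ell(a)=\beta'$.

*Step 4: a germ $m$ of $\mathbf V_a$ with image in $U^a_\beta$ lies in $G_{a,\beta}$.* Clearing denominators gives a nonzero $c\in\mathbb C[s]$ such that the class of $cm$ lies in $U_\beta\mathfrak M_{a,k}$ for all $k$. Let $i$ be the order of vanishing of $c$ at $a$. Multiplication by $c$ is an injective morphism of holonomic modules $\mathfrak M_{a,k}\to\mathfrak M_{a,k+i}$, hence is strict for $U_\bullet$. So the class of $m$ lies in $U_\beta\mathfrak M_{a,k}$, and by (H1) in $G_\beta\mathbf M_{a,k}$, for all $k$. ∎

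As $\kappa\ge0$, we obtain
$$G_{a,\beta}\subset G_{a',\beta}\quad(a\le a'),\qquad\bigcup_\beta G_{a,\beta}=\mathbf V_a.\tag{6}$$

## 3. Proof of Theorem 0.1

### 3.a. The localized module

By Proposition 2.2, $F_{a,\beta}M_f(*t)$ is the image of $G_{a,\beta}$ at $z=1$. For $k\gg0$, the composite
$$G_{a,\beta}/(z-1)G_{a,\beta-1}\twoheadrightarrow F_{a,\beta}M_f(*t)\to F_\beta M_{a,k}$$
is bijective, so both arrows are. Hence Lemma 2.1 holds for $F$ as well, and $F_{a,\beta}M_f(*t)$ consists of the sections of $V_a$ whose class lies in $F_\beta M_{a,k}$ for all $k$. By (2) and (6), it is a good filtration of $V_a$.

The substitution $t:s\mapsto s+1$ induces isomorphisms $\mathbf M_{a,k}\simeq\mathbf M_{a-1,k}$. Thus $tG_{a,\beta}=G_{a-1,\beta}$, and likewise for $F$.

We now prove (4) of the theorem. Exactness follows from (H2) and the exactness of $T\mapsto T_{a,k}$. For the pushforward, recall that $\pi^j_\dagger V_aM_f(*t)=V_a(\pi^j_\dagger M)_h(*t)$. Locally on $Y$ and for $k\gg0$, we have
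$$\mathcal H^jF_\beta\pi_\dagger V_aM_f(*t)=\mathcal H^jF_\beta\pi_\dagger M_{a,k}=F_\beta(\pi^j_\dagger M)_{a,k}$$
by (H4) and (H5). These isomorphisms factor through $V_a(\pi^j_\dagger M)_h(*t)$. So the left-hand side embeds in that module, with image $F_{a,\beta}$.

### 3.b. Comparison with the irregular Hodge filtration

Applying (1) to $T$ and $T[*f]$ gives $V_0\mathbf M_f=\mathbf M\times_{\mathbf M_{0,1}}\mathbf V_0$. Set
$$E_\beta=G_\beta\mathbf M\times_{\mathbf M_{0,1}}G_{0,\beta}\subset V_0\mathbf M_f,$$
and define $\bar E_\beta\subset V_0M_f$ in the same way, using $F$.

**Lemma 3.1.** *The following statements hold, as do their analogues for $F$ and $\bar E$.*

(a) *The sequence $0\to G_{-1,\beta-1}\xrightarrow{\eth_t}E_\beta\xrightarrow{\rm ev}G_\beta\mathbf M\to0$ is exact.*

(b) *$G_{0,\beta}\cap\mathbf V_{<0}\subset E_\beta$.*

(c) *The image of $G_{a,\beta}$ in $\mathrm{gr}_a^V\mathbf M_f(*t)$, and that of $E_\beta$ in $\mathrm{gr}^V_0\mathbf M_f$, are the terms $G_\beta$ of these modules.*

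*Proof.* The arguments are the same for $G$ and $F$.

(a) Pull back (2), with $a=0$ and $k=1$, along $G_\beta\mathbf M\to G_\beta\mathbf M_{0,1}$. Note that $\sigma G_{0,\beta-1}=\eth_tG_{-1,\beta-1}$.

(b) Take $k$ so large that $\sigma^k\mathbf V_0\subset\sigma\mathbf V_{<0}$, and let $m\in G_{0,\beta}\cap\mathbf V_{<0}$. By strictness of $\mathbf M^!_{0,k}\to\mathbf M_{0,k}$, there is $m'\in\mathbf V_{<0}$ with class in $G_\beta\mathbf M^!_{0,k}$ and $m-m'\in\sigma^k\mathbf V_0$. Then $m$ and $m'$ have the same class in $\mathbf M[!f]=\mathbf V_{<0}/\sigma\mathbf V_{<0}$, and this class lies in $G_\beta$. Its image in $\mathbf M$ is $\mathrm{ev}(m)$.

(c) For $k\gg0$, the cokernel of $\mathbf M^!_{a,k}\to\mathbf M_{a,k}$ is $\mathrm{gr}^V_a\mathbf M_f(*t)$, by Lemma 1.1. Strictness and (2) give the first claim.

Next, $\mathbf W_k=\mathbf M\times_{\mathbf M_{0,1}}\mathbf M_{0,k}$ underlies an object of $\mathrm{IrrMHM}(X)$, and $E_\beta$ maps onto $G_\beta\mathbf W_k$. We have $\mathbf W_k=V_0\mathbf M_f/\sigma^{k-1}\eth_t\mathbf V_{-1}$. For $k\gg0$, the cokernel of the natural morphism $\mathbf M^!_{0,k}\to\mathbf W_k$ is therefore $\mathrm{gr}^V_0\mathbf M_f$. Strictness gives the second claim. ∎

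**Lemma 3.2.** *We have $\bar E_\beta=F_{0,\beta}M_f$.*

*Proof.* The only point is to show $\bar E_\beta\subset F_\beta M_f$. By (6) and Lemma 3.1(b),
$$tE_\beta\subset G_{-1,\beta}\subset G_{0,\beta}\cap\mathbf V_{<0}\subset E_\beta.$$
For $m=\sum_jm_j\eth_t^j\delta\in E_\beta$, it follows that
$$j!\,z^jm_j=\mathrm{ev}\bigl((f-t)^jm\bigr)\in G_\beta\mathbf M.$$
By (H1), $m_j\in G_{\beta-j}\mathbf M$, so $m|_{z=1}\in F_\beta M_f$. Finally, $E_\beta\to\bar E_\beta$ is onto, by Lemma 3.1(a). ∎

Statements (1) and (2) of the theorem now follow from §3.a and Lemma 3.1.

For (3), let $m\in F_\beta M_f$. By Lemma 3.1(a), there is $m'\in F_{0,\beta}M_f$ with $\mathrm{ev}(m')=\mathrm{ev}(m)$. Then $m-m'\in\partial_tF_{\beta-1}M_f$, and induction gives the first formula.

If $T=T[*f]$, then $\bar E_\beta=F_{0,\beta}M_f(*t)$, which gives the second formula.

If $T=T[!f]$, then $\eth_t$ identifies $\mathrm{gr}_0^V\mathbf M_f$ with the Tate twist $z\,\mathrm{gr}^V_{-1}\mathbf M_f$. Thus
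$$F_\beta\,\mathrm{gr}^V_0M_f=\partial_tF_{\beta-1}\mathrm{gr}^V_{-1}M_f.\tag{7}$$
By statement (2), $F_{0,\beta}M_f=(F_{0,\beta}M_f\cap V_{<0})+\partial_tF_{-1,\beta-1}M_f$, which gives the last formula. ∎

## 4. Proof of Theorem 0.4

### 4.a. Fuchsian modules

A coherent $\mathcal D_X[s]$-module has a characteristic variety in $T^*X\times\mathbb C_s$. By the Nullstellensatz, $M$ is Fuchsian along $f$ if and only if $f=0$ implies $s=0$ on the characteristic variety of every coherent $\mathcal D_X[s]$-submodule of $M_f(*t)$. Since $M_f(*t)=\bigcup_jt^{-j}V_a$, it suffices to test a single $V_a$.

**Proposition 4.1.** *The following are equivalent.*

(a) *$M$ is Fuchsian along $f$.*

(b) *For all $a,\beta$, a section of $V_aM_f(*t)$ lies in $F_{a,\beta}$ as soon as it lies in $F_\beta M_f$ on $\{f\ne0\}$.*

(c) *$F_{a,\beta}M_f=V_aM_f\cap F_\beta M_f$ for all $a\le0$ and all $\beta$.*

(d) *$R_{F_{\alpha+\bullet}}M$ is strictly specializable along $f$ for every $\alpha$.*

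(e) *The same holds for some $\alpha$.*

*Proof.* (a)⇒(b). The $f$-power torsion of $\bigoplus_jF_{a,\beta+j}/F_{a,\beta+j-1}$ is killed by a power of $s$, by (a). But $s$ is injective on this graded module, by (2). So the torsion vanishes. On $\{f\neq0\}$ we have $F_{a,\beta}=F_\beta M_f$ by (3), and (b) follows.

(b)⇒(c) and (d)⇒(e) are clear.

(c)⇒(d). By Theorem 0.1(1), $F_\bullet\cap V_a$ is a good filtration of $V_a$ for $a\le0$, and $t(F_\beta\cap V_a)=F_\beta\cap V_{a-1}$ for $a<0$. Moreover $F_\beta=F_{0,\beta}+\partial_tF_{\beta-1}$, and $\partial_t$ is injective on $\mathrm{gr}_b^V$ for $b>-1$. Hence
$$F_\beta\cap V_a=F_{0,\beta}+\partial_t(F_{\beta-1}\cap V_{a-1})\qquad(a>0).$$
These conditions give strict specializability.

(e)⇒(a). Take $a<0$, and let $J$ be the graded module of $F_{\alpha+\bullet}\cap V_a$. On $J$, the function $t$ acts as $f$, so $J$ is coherent over $\mathrm{gr}\,\mathcal D_X[s]$. By strict specializability, $J/fJ=\mathrm{gr}^F(V_a/V_{a-1})$, and the symbol of $s$ is nilpotent on this module. ∎

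### 4.b. Example: a confluent hypergeometric module

Fix $p\in(0,1]$ and $q\in(0,1)$, and set $r=\max(0,p+q-1)$, so that $r<p$. The function $\Phi=\xi^p(1-\xi)^q$ generates a unitary variation of rank one. Extend it to the $\xi$-line by $j_!$. Pull back to $\mathbb C_\xi\times\mathbb C_x$, twist by $e^{\xi/xz}$, and push forward to $X=\mathbb C_x$. By [Sa18, Cor. 0.5], this gives an object $T=T[*x]$ of $\mathrm{IrrMHM}(X)$. We take $f=x$ and set $y=xz$.

We compute $\mathbf M(*x)$ with the logarithmic de Rham complex [MSa90, §3.11]. After a Tate twist, it is the cokernel of
$$z\,d_\xi+\frac{d\xi}x:\ A[\xi]\,\Phi\longrightarrow A[\xi]\,\frac{\Phi\,d\xi}{\xi(1-\xi)},\qquad A=\mathcal O_X(*x)[z].$$
This is free over $A$, with basis $\omega_0=\Phi\,d\xi/\xi$ and $\omega_1=\Phi\,d\xi/(1-\xi)$. Both $\theta$ and $x\partial_x$ act on these forms as multiplication by $-\xi/y$.

Set $\eta=\omega_0+\omega_1$. Then $\omega_1=-y\theta\eta$ and $\theta\omega_0=p\omega_0-q\omega_1$, whence
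$$(\theta-p)\eta=-y\,\theta(\theta+1-p-q)\eta.\tag{8}$$
The same equation holds with $x\partial_x$ in place of $\theta$.

*The nearby cycles.* By (8), the formal regular part at $x=0$ has rank one, and $x^{-1}\eta\in V_{-p}\mathbf M(*x)$. Equation (8) has a formal solution in $y^p(1+y\,\mathbb C[[y]])$. It defines a morphism $\mathbf M(*x)_0\to\mathbb C[z]((x))\,y^p$. The induced map $\mathrm{gr}^V_{-p}\mathbf M(*x)\to\mathbb C[z]z^p$ sends $[x^{-1}\eta]$ to $z^p$, and is an isomorphism because its source is free of rank one.

Set $m_j=x^{-j}\eta\,x^s$. Passing to the graph, we find that $\mathrm{gr}^V_{-p}M_f=\mathbb C[\partial_x]\cdot[m_1]$, and that its irregular Hodge filtration jumps exactly at $p+\mathbb N$.

*The induced filtration.* From (8) and $\partial_xm_j=(\theta+s-j)m_{j+1}$ we obtain
$$(\theta+s-j+1)\,\theta\,(\theta+1-p-q)\,m_j=-v\,(\theta-p)\,\partial_xm_j.\tag{9}$$
The roots of $b_{m_1}$ are thus among $-s$, $0$ and $p+q-1$. At $z=1$, this gives $m_1\in F_{0,r}M_f(*t)\cap V_{-p}$. By Theorem 0.1(1), $m_1\in F_rM_f\cap V_{-p}M_f$, and the same holds for $T[!x]$.

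Since $r<p$, the induced filtration on $\mathrm{gr}^V_{-p}M_f$ is not $F^{\rm irr}$. This covers all $a\in[-1,0)$.

For $a=0$, take $p=1$ and the object $T[!x]$. The section $\partial_tm_1$ of $F_{r+1}\cap V_0$ has a nonzero class in $\mathrm{gr}^V_0$. But by (7), $F^{\rm irr}\mathrm{gr}^V_0$ starts at $2>r+1$.

Finally, let $p<1$. The sections $x^{-j}\eta$ generate $\mathfrak M$ over $\mathcal D[v^{-1}]$. Setting $s=0$ in (9) shows that all jumps of $F_\bullet M$ lie in $\{0,p+q\}+\mathbb Z$. This set is disjoint from $p+\mathbb Z$. ∎

**Remark 4.2.** For $p<1$ and small $\epsilon>0$, the $\mathbb Z$-indexed filtrations $F_{p+\bullet}$ and $F_{p-\epsilon+\bullet}$ agree on $M$ and differ on its nearby cycles. Since $F^{\rm irr}$ can be shifted by any real number [Sa18, §2.4.b], Corollary 0.3 is false for a single $\mathbb Z$-indexed filtration.

## 5. Proof of Theorem 0.2

### 5.a. The generically smooth case

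**Lemma 5.1.** *Assume that $M_1$ and $M_2$ are $\mathcal O_X$-coherent outside a hypersurface $H$, and that $M_2=M_2(*H)$. If $u:M_1\to M_2$ is filtered outside $H$, then it is filtered.*

*Proof.* Let $X$ be a polydisc of dimension $n$. On $X\times X$, set
$$P=\mathbb DM_1\boxtimes M_2,\qquad w_i=x_i-y_i,\qquad\nabla_i=\partial_{x_i}+\partial_{y_i}.$$
For a filtered $\mathcal D_{X\times X}$-module $S$, let $K(S)$ be the Koszul complex of the $2n$ commuting operators $w_i,\nabla_i$. It is placed in degrees $0,\dots,2n$ and restricted to the diagonal $\Delta$. In $F_\gamma K(S)$, a summand involving $j$ of the $\nabla_i$ is $F_{\gamma+j}S$. The functor $K$ preserves filtered quasi-isomorphisms.

*Step 1: $\mathcal H^nK(P)=\mathcal Hom_{\mathcal D}(M_1,M_2)$, and for a suitable $\gamma$ this identifies $\mathcal H^nF_\gamma K(P)$ with the sheaf of filtered morphisms.*

Let $L\to M_1$ be a filtered free resolution, and $L^\vee$ its side-changed dual. By (H5), $P[-n]$ is filtered quasi-isomorphic to $L^\vee\boxtimes M_2$, up to a shift of indices.

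The symbols of $w_i,\nabla_i$ form a regular sequence on $\mathrm{gr}(\mathcal D_X\boxtimes M_2)$, with quotient $\mathrm{gr}\,M_2$. Hence the augmentation
$$K(L^\vee\boxtimes M_2)[2n]\to\mathcal Hom_{\mathcal D}(L,M_2)$$
is a filtered quasi-isomorphism, again up to a shift. As $\mathcal H^0F_0\mathcal Hom_{\mathcal D}(L,M_2)$ is the sheaf of filtered morphisms, the claim follows. We fix this $\gamma$.

*Step 2: passage to local cohomology.* Let $C$ be the Čech complex with terms $C^j=\bigoplus_{|I|=j}P[*\prod_{i\in I}w_i]$. It comes from a complex in $\mathrm{IrrMHM}(X\times X)$.

Its underlying complex is $R\Gamma_{[\Delta]}P=\Delta_+(\mathbb DM_1\otimes^L_{\mathcal O}M_2)[-n]$. The cohomology sheaves are localized along $H$, and outside $H$ they vanish in degrees other than $n$. So $B=\mathcal H^nC$ is the only cohomology. By (H2), $C\to B[-n]$ is a filtered quasi-isomorphism.

We obtain filtered maps
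$$K(B)[-n]\xleftarrow{\ \sim\ }K(C)\longrightarrow K(P).\tag{10}$$
After forgetting filtrations, the right-hand map is also a quasi-isomorphism, since some $w_i$ is invertible on each summand of $C^{>0}$. Thus $u$ corresponds to a section $\omega$ of $B$ killed by all $w_i$ and $\nabla_i$. By (10) and Step 1, it suffices to prove that $\omega\in F_\gamma B$.

*Step 3: $\omega\in F_\gamma B$ outside $H$.* There $P$ is a flat bundle, and $\mathcal H^nK(P)$ is the sheaf of horizontal sections of $\Delta^*P$. Since $u$ is filtered there, it is locally the restriction of some $\tilde u\in F_\gamma P$. Set $w=w_1\cdots w_n$. The usual comparison of the Koszul and Čech complexes gives $\omega=\pm[\tilde u/w]$.

For a horizontal section $e$ of $P$ and $j\in\mathbb Z$, we have
$$\partial_{x_1}\cdots\partial_{x_n}(e\,w^{s+j})=(s+j)^n\,e\,w^{s+j-1}.$$
This shows that $P$ is Fuchsian along $w$, and that $\tilde u\,w^{s-1}\in V_0$. By Proposition 4.1(b), $\tilde u\,w^{s-1}\in F_{0,\gamma}$. Setting $s=0$ gives $\tilde u/w\in F_\gamma P[*w]$.

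*Step 4: $\omega\in F_\gamma B$ everywhere.* Otherwise $\omega$ has, at some point, a nonzero symbol in $F_{\gamma+j}B/F_{\gamma+j-1}B$ with $j\ge1$. This symbol is killed by the $w_i$ and by the symbols of the $\nabla_i$, and it vanishes outside $H$. Its support lies in the part of the conormal bundle of $\Delta$ above $H$, which has dimension $2n-1$. This is impossible, because the graded module of $F_{\gamma+\bullet}B$ is Cohen–Macaulay of dimension $2n$, by (H5). ∎

### 5.b. End of the proof

Let $Z$ be the union of the supports of $M_1$ and $M_2$. We argue by induction on $d=\dim Z$, the case $Z=\varnothing$ being trivial. Locally, choose a function $g$ such that:

- $\dim(Z\cap\{g=0\})<d$;
- $Z^\circ=Z\cap\{g\ne0\}$ is smooth of pure dimension $d$, and on $\{g\ne0\}$ both $M_i$ are pushforwards of flat bundles on $Z^\circ$;
- $Y\cap Z^\circ$ is a union of connected components of $Z^\circ$.

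The module $M_2$ vanishes on the components contained in $Y$, so $u$ is filtered on $\{g\ne0\}$. All specializations below are taken along $g$.

*The map $u$ respects $F_{0,\beta}M_g(*t)$.* The induced maps $u_k:(M_1)_{0,k}\to(M_2)_{0,k}$ are filtered on $\{g\neq0\}$, by (3). Let $\pi:Z'\to X$ be a projective resolution of the closure of $Z^\circ$ that is an isomorphism over $Z^\circ$.

The functor $\pi^0_\dagger$ is fully faithful on holonomic modules localized along $g\circ\pi$. By (H6), $u_k=\pi^0_\dagger u'_k$ for a map $u'_k$ which satisfies the hypotheses of Lemma 5.1. So $u'_k$ is filtered, and so is $u_k$, by (H5). The claim follows from §3.a.

*The map $\phi u$ is filtered.* By the previous claim and Theorem 0.1(2), the map $\phi M_1\to\phi(M_2[*g])$ is filtered. On $X\smallsetminus Y$, the map $u$ also respects $F_{0,\beta}M_g$, so $\phi u$ is filtered there.

Let $h_j$ be local equations of $Y$, and let $S$ be the image of $\phi M_2\to\bigoplus_j(\phi M_2)[*h_j]$. It is the quotient of $\phi M_2$ by the sections supported in $Y$. It underlies an object of $\mathrm{IrrMHM}(X)$, and has no nonzero section supported in $Y$. By induction, $\phi M_1\to S$ is filtered.

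The kernel of $\phi M_2\to\phi(M_2[*g])$ is isomorphic to the submodule of sections of $M_2$ supported in $\{g=0\}$. It therefore has no nonzero section supported in $Y$. So the morphism
$$\phi M_2\to S\oplus\phi(M_2[*g])$$
is injective, and it is strict by (H2). Hence $\phi u$ is filtered.

*Conclusion.* Let $m\in F_{0,\beta}(M_1)_g$. By Theorem 0.1(2), there is $m'\in F_{0,\beta}(M_2)_g$ with the same class as $u(m)$ in $\phi M_2$. The difference $u(m)-m'$ lies in $V_{<0}\cap F_{0,\beta}(M_2)_g(*t)$, hence in $F_{0,\beta}(M_2)_g$ by Theorem 0.1(1). Thus $u$ respects $F_{0,\beta}M_g$, and it is filtered by Theorem 0.1(3). ∎

*Proof of Corollary 0.3.* Apply Theorem 0.2, with $Y=\{f=0\}$, to the maps $(M_1)_{a,k}\to(M_2)_{a,k}$. By §3.a, $u$ respects $F_{a,\beta}M_f(*t)$. The other assertions follow from Theorem 0.1, since the minimal extension is a strict quotient of $M[!f]$. ∎

### 5.c. An open question

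Corollary 0.3 shows that $M(*f)$, together with its filtration on $\{f\ne0\}$, determines $F_{a,\beta}M_f(*t)$. The explicit formula given here, however, uses $\mathbf M$. In the non-Fuchsian case I do not know a closed formula that avoids the variable $z$. By Remark 4.2, such a formula would have to combine indices from different classes modulo $\mathbb Z$.
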